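# Inscribed balls and extensions of classical Chebyshev inequalities to convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using rational curves whose poles minimize a logarithmic energy, we solve the multivariate Chebyshev problem for a convex gap. Let $f$ be a bounded function on $\mathbb R^d$ with spectrum in the ball of radius $\sigma$, and suppose that $|f|\le1$ outside a convex set $K$ of inradius $r$. Then $|f|\le\cosh\sigma r$ everywhere, and this is best possible for every $K$ and every $d$. We also find the best bound at each point, and the plurisubharmonic extremal function of $\mathbb R^d\setminus K$ at every point of $\mathbb C^d$. It is determined by the balls inscribed in $K$. The same curves give the exact answer for spherical polynomials of every degree. They also determine, within a factor $2$, the best sidelobe attenuation of a window with an arbitrary convex aperture.

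## 1. Introduction

### 1.1. Scope and summary

Since Chebyshev, a basic question of approximation theory has been how large a function of given degree or bandwidth can be where no bound is imposed on it. In several variables, exact answers are known when the bound is imposed *on* a convex body. We treat the opposite situation, in which it is imposed everywhere *except* on a convex set, called the gap.

**Three classical inequalities.** Let $\mathcal B_\sigma$ be the class of entire functions on $\mathbb C^d$ with $|f(z)|\le C_fe^{\sigma|\operatorname{Im}z|}$. These are the bounded functions on $\mathbb R^d$ with spectrum in the closed ball of radius $\sigma$. If $d=1$, $f\in\mathcal B_\sigma$ and $|f|\le1$ outside $(-r,r)$, then
$$
|f(x)|\le\cosh\bigl(\sigma\sqrt{r^2-x^2}\bigr)\qquad(|x|<r),\tag{1.1}
$$
with equality for $\cos(\sigma\sqrt{x^2-r^2})$; see Akhiezer and Levin (1960) for the general theory.

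In the periodic case, a trigonometric polynomial of degree $N$ that is bounded by $1$ outside an arc of length $2r$ is bounded everywhere by $\mathsf T_{2N}(\sec\frac r2)$. Here $\mathsf T_N$ is the Chebyshev polynomial.

Finally, exchanging space and frequency in (1.1) gives the continuous Dolph–Chebyshev bound (Dolph, 1946; van der Maas, 1954). The Fourier transform $F$ of a window supported in $[-r,r]$ satisfies
$$
|F(0)|\le\cosh(rW)\sup_{|\xi|\ge W}|F(\xi)|.
$$

We ask what these three inequalities become when the interval or arc is replaced by a convex set $K$.

**Restriction to lines.** The standard method is to apply the one-dimensional inequality along a line. For centrally symmetric $K$ this gives the best uniform bound, since $K$ lies in a slab with the same inradius. In general it does not even give the right exponent. At the centre of a regular simplex of inradius $r$, every line gives an exponent of at least $\sigma r\sqrt{2d/(d+1)}$ in the first problem, and at least $rW\sqrt d$ in the third (Sections 2.5 and 4.2). We show that the true exponents are $\sigma r$ and $rW$.

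**Explicit extremal functions.** Such inequalities are governed by an extremal plurisubharmonic (psh) function, which can seldom be computed. Write $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$, without conjugation. We prove that the extremal function of $\mathbb R^d\setminus K$ is
$$
V_K(z)=\max\Bigl\{|\operatorname{Im}z|,\ \sup_{B(c,\varrho)\subset K}\bigl|\operatorname{Im}\sqrt{(z-c)^2-\varrho^2}\,\bigr|\Bigr\},\tag{1.2}
$$
where $B(c,\varrho)$ is the open ball with centre $c$ and radius $\varrho>0$. At a real point $x\in K$ this becomes
$$
h_K(x)=\max_{x\in B(c,\varrho)\subset K}\sqrt{\varrho^2-|x-c|^2}.\tag{1.3}
$$

**Contributions of this paper.** Table 1.1 summarizes the results. No symmetry or smoothness of $K$ is assumed, and no constant depends on the dimension. The first two problems are solved exactly. In the third, a factor of at most $2$ remains undetermined.

*Table 1.1. The three problems for a convex set $K$ of inradius $r$.*

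| | Gap in $\mathbb R^d$ | Gap in $S^d$ | Aperture |
|---|---|---|---|
| Functions | $\mathcal B_\sigma$ | degree at most $N$ | spectrum in $\overline K$ |
| Bounded by $1$ on | $\mathbb R^d\setminus K$ | $S^d\setminus K$ | $\mathbb R^d\setminus B(0,W)$ |
| Best uniform bound | $\cosh\sigma r$ | $\mathsf T_{2N}(\sec\frac r2)$ | between $\cosh rW$ and $e^{rW}$ |
| Best pointwise bound | exact | exact | within a factor $2$ |
| Statement | Theorems 2.1, 2.2 | Theorems 3.1, 3.2 | Theorem 4.1, Corollary 4.1 |

The proofs replace lines by rational curves that touch an inscribed ball at its points of contact with $\partial K$. For example, at the centre of an equilateral triangle the curve is the cubic
$$
x_1^3-3x_1x_2^2=r(x_1^2+x_2^2).\tag{1.4}
$$
Its three real branches stay outside the open triangle, and the centre is an isolated real point of the curve.

**Organization of the paper.** Section 1.2 reviews earlier work. Section 2 constructs the curves, proves (1.2), and derives the Chebyshev and Bernstein inequalities. Sections 3 and 4 apply the same curves to the sphere and to apertures.

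### 1.2. A brief review of related literature

**Sets with explicit extremal functions.** The growth, at real points, of polynomials bounded on a convex body was determined by Rivlin and Shapiro (1961) and Kroó and Schmidt (1997). Table 1.2 lists the results at complex points that are closest to ours. The "complement" in the title of Lundin (1985) is the region where the extremal function is evaluated; his bound is imposed on the convex set itself.

*Table 1.2. Some real sets with known extremal functions.*

| Set carrying the bound | Description | Reference |
|---|---|---|
| Symmetric convex body | linear projections | Lundin (1985) |
| Simplex | closed form | Baran (1988) |
| Convex body | inscribed ellipses | Burns, Levenberg and Ma'u (2005) |
| $\mathbb R^d$ with weight $(1+x^2)^{-1/2}$ | closed form | Bos et al. (2017) |

We know of no earlier solution for a general convex gap, or even for a triangle.

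**Remez and Bernstein inequalities.** When only the measure of the exceptional set is prescribed, sharp bounds were obtained by Brudnyi and Ganzburg (1973) on convex bodies, and by Tikhonov and Yuditskii (2020) on the circle. Jaming (2007) gives $L^2$ bounds in $\mathbb R^d$ in terms of volume and mean width, with an unspecified constant in the exponent. Volume and mean width can be arbitrarily large when the inradius is fixed. For sharp multivariate Bernstein inequalities without a gap, see Ganzburg (2023).

**Sources of the method.** Bounding a psh function along well-chosen analytic curves is the method of Lundin (1985) and of Burns, Levenberg and Ma'u (2005). The passage from extremal functions to Bernstein inequalities is that of Baran (1992). Locating points by electrostatic equilibrium goes back to Stieltjes. Sums of poles with null residues, subject to a cancellation condition like (2.4) below, occur for the half-wave maps equation (Berntson, Klabbers and Langmann, 2020). The graph of (1.3) is known in hyperbolic geometry as the dome of $K$; see Epstein and Marden (1987).

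The new ingredient here is that the optimality conditions of an inscribed ball produce such a curve, and that the curve then avoids $K$.

## 2. Convex gaps in Euclidean space

In this section $K\subset\mathbb R^d$ is nonempty, open and convex, with finite inradius $r$. It need not be bounded.

We use two standard tools. The first is the extended maximum principle (Ransford, 1995, Theorem 3.6.9).

> **(MP)** Let $v$ be subharmonic and bounded above on a bounded plane domain. If $\limsup v\le0$ at all but finitely many boundary points, then $v\le0$.

By conformal mapping, (MP) also holds in a half-plane.

The second is the Green function of $[-1,1]$, defined by $g(\cos\tau)=|\operatorname{Im}\tau|$. It is continuous and subharmonic on $\mathbb C$, vanishes exactly on $[-1,1]$, and satisfies
$$
|\lambda|\le\cosh g(\lambda),\qquad g(\lambda)\le\log(1+2|\lambda|).\tag{2.1}
$$

### 2.1. A logarithmic energy and the rational curves

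**Construction of the curves.** Let $n_1,\dots,n_m$ be distinct unit vectors in $\mathbb R^d$, where $m\ge1$, and let $\gamma_1,\dots,\gamma_m>0$. Suppose that $(T_*,Z_*)\in\mathbb C\times\mathbb C^d$ satisfies
$$
Z_*^2-T_*^2=1,\qquad \operatorname{Im}(T_*,Z_*)=\sum_{1\le j\le m}\gamma_j(1,n_j).\tag{2.2}
$$
For angles $\theta_1<\dots<\theta_m<\theta_1+2\pi$, define
$$
(T,Z)(\zeta)=\operatorname{Re}(T_*,Z_*)+\sum_{1\le j\le m}\gamma_jk_j(\zeta)\,(1,n_j),
\qquad k_j(\zeta)=i\,\frac{e^{i\theta_j}+\zeta}{e^{i\theta_j}-\zeta}.\tag{2.3}
$$
We have $k_j(0)=i$, and $\operatorname{Im}k_j>0$ in the unit disc $\mathbb D$. On the circle, $k_j(e^{i\theta})=\cot\frac{\theta_j-\theta}2$, which increases with $\theta$ between its poles. Thus $(T,Z)(0)=(T_*,Z_*)$, and $(T,Z)$ is real on the circle away from the poles.

**Lemma 2.1.** *The angles can be chosen so that the following hold.*

1. *$Z^2-T^2=1$ identically.*
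2. *In $\mathbb D$ we have $\operatorname{Im}T>0$ and $|\operatorname{Im}(Z/T)|\le\operatorname{Im}(-1/T)$.*
3. *At every point of the unit circle where $T$ is finite and nonzero, $\max_j n_j\cdot(Z/T)\ge1$.*

*Proof.* Put
$$
\beta_j=\operatorname{Re}(T_*-n_j\cdot Z_*),\qquad b_{jl}=1-n_j\cdot n_l .
$$
Then $b_{jl}>0$ for $j\ne l$. The imaginary part of the first equation in (2.2) gives $\sum_j\gamma_j\beta_j=0$. Consequently the energy
$$
E=\sum_j\gamma_j\beta_j\theta_j-2\sum_{j<l}\gamma_j\gamma_lb_{jl}\log\sin\frac{\theta_l-\theta_j}2
$$
is unchanged when all the angles are shifted by the same amount.

Fix $\theta_1=0$. The linear term is then bounded, and every logarithmic term contributes a nonnegative amount. Moreover $E\to+\infty$ when two cyclically adjacent angles collide. So $E$ attains a minimum. All its partial derivatives vanish there, including the one in $\theta_1$, by shift invariance.

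Now set
$$
L_j(\theta)=(T-n_j\cdot Z)(e^{i\theta})=\beta_j+\sum_{l\ne j}\gamma_lb_{jl}\cot\frac{\theta_l-\theta}2 .
$$
Differentiation gives $\partial E/\partial\theta_j=\gamma_jL_j(\theta_j)$. At the minimum, therefore,
$$
L_j(\theta_j)=0\qquad(1\le j\le m).\tag{2.4}
$$

*Part 1.* The rational function $Z^2-T^2$ is finite at infinity, and its only possible poles are the points $e^{i\theta_j}$. Since $n_j^2=1$, near such a point it equals
$$
-2\gamma_jk_j\,(T-n_j\cdot Z)+\text{a holomorphic function}.
$$
The simple pole of $k_j$ is cancelled by (2.4). Hence $Z^2-T^2$ is constant, and its value at $0$ is $1$.

*Part 2.* At a point of $\mathbb D$, write $T=a+ib$ and $Z=A+iB$. By (2.3), $b>0$ and $|B|\le b$. By part 1,
$$
A\cdot B=ab,\qquad |A|^2=1+a^2-b^2+|B|^2 .
$$
It follows that
$$
|aB-bA|^2=b^2-(a^2+b^2)(b^2-|B|^2)\le b^2 .
$$
This is the assertion, because $\operatorname{Im}(Z/T)=(aB-bA)/|T|^2$ and $\operatorname{Im}(-1/T)=b/|T|^2$.

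*Part 3.* If $m=1$, then $L_1$ is constant and so vanishes by (2.4). Thus $n_1\cdot Z/T=1$.

Let $m\ge2$ and $\theta_j<\theta<\theta_{j+1}$, with indices read cyclically. The function $L_j$ is strictly increasing on $(\theta_{j-1},\theta_{j+1})$, and $L_{j+1}$ is strictly increasing on $(\theta_j,\theta_{j+2})$. By (2.4),
$$
L_j(\theta)>0>L_{j+1}(\theta).
$$
Whatever the sign of $T(e^{i\theta})$, one of the two numbers $L_l/T=1-n_l\cdot Z/T$, $l\in\{j,j+1\}$, is negative. ∎

### 2.2. Optimal inscribed balls

The data (2.2) will come from Lagrange multipliers. For later use we state the next lemma on both $M=\mathbb R^d$ and $M=S^d$, with geodesic balls. On the sphere we assume $\varrho<\pi$.

If $B(c,\varrho)\subset K$, a unit tangent vector $n$ at $c$ is called a *contact direction* when $\exp_c(\varrho n)\notin K$.

**Lemma 2.2.** *Let $K\subset M$ be open. Suppose that a real $C^1$ function $\Phi$ of the centre and radius has a local maximum, among balls contained in $K$, at $B(c,\varrho)$. If its gradient there is nonzero, then*
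$$
(\partial_\varrho\Phi,\nabla_c\Phi)=\sum_{1\le j\le m}\gamma_j(1,n_j)
$$
*for some $m\ge1$, distinct contact directions $n_j$ and numbers $\gamma_j>0$.*

*Proof.* The set $\mathcal N$ of contact directions is compact, possibly empty. The finite nonnegative combinations of the vectors $(1,n)$, $n\in\mathcal N$, therefore form a closed convex cone.

Suppose that the gradient is not in this cone. Separation gives $(s,v)$ with
$$
s\,\partial_\varrho\Phi+v\cdot\nabla_c\Phi>0,\qquad s+v\cdot n\le0\quad(n\in\mathcal N).
$$
After decreasing $s$ slightly, all these inequalities are strict.

Let $c_\varepsilon=\exp_c(\varepsilon v)$. For small $\varepsilon>0$, the ball $B(c_\varepsilon,\varrho+\varepsilon s)$ has a larger value of $\Phi$, so it contains a point $p_\varepsilon\notin K$. Along a sequence $\varepsilon\to0$, these points converge to $\exp_c(\varrho n)$ for some $n\in\mathcal N$. The first variation of distance gives
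$$
\varrho+\varepsilon s>\operatorname{dist}(p_\varepsilon,c_\varepsilon)
=\operatorname{dist}(p_\varepsilon,c)-\varepsilon\,v\cdot n+o(\varepsilon)
\ge\varrho-\varepsilon\,v\cdot n+o(\varepsilon).
$$
Thus $s+v\cdot n\ge0$, a contradiction. ∎

Convexity enters through the following observation. A hyperplane supporting $K\subset\mathbb R^d$ at a contact point must be tangent to the inscribed ball. So every contact direction $n$ satisfies
$$
K\subset\{x:\ n\cdot(x-c)<\varrho\}.\tag{2.5}
$$

### 2.3. The extremal function

Let $\mathcal L(K)$ be the class of psh functions $u$ on $\mathbb C^d$ such that $u(z)-|\operatorname{Im}z|$ is bounded above and $u\le0$ on $\mathbb R^d\setminus K$. Write
$$
V_{c,\varrho}(z)=\bigl|\operatorname{Im}\sqrt{(z-c)^2-\varrho^2}\,\bigr|.
$$
For $\lambda\in\mathbb C$ we have
$$
\bigl(\operatorname{Im}\sqrt\lambda\bigr)^2=\frac{|\lambda|-\operatorname{Re}\lambda}2,
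\qquad\text{and}\qquad
\bigl|\operatorname{Im}\sqrt\lambda\bigr|\le\frac{|\operatorname{Im}\lambda|}{2\sqrt{\operatorname{Re}\lambda}}\quad\text{if }\operatorname{Re}\lambda>0.\tag{2.6}
$$
For $z=x+iy$ these give
$$
V_{c,\varrho}(z)\le\sqrt{\varrho^2+|y|^2},\qquad
V_{c,\varrho}(z)\le\frac{|y\cdot(x-c)|}{\sqrt{|x-c|^2-|y|^2-\varrho^2}},\tag{2.7}
$$
the second whenever the expression under its root is positive.

**Theorem 2.1.** *For every $z\in\mathbb C^d$,*
$$
\sup\{u(z):u\in\mathcal L(K)\}=V_K(z),
$$
*where $V_K$ is given by (1.2). If $V_K(z)>|\operatorname{Im}z|$, the supremum over balls in (1.2) is attained.*

*Proof.* The function $V_{c,\varrho}$ is the composition of $g$ with the entire function $\cos\sqrt{(z-c)^2-\varrho^2}$, so it is psh. It vanishes at real points outside $B(c,\varrho)$. By (2.7), it belongs to $\mathcal L(K)$ when $B(c,\varrho)\subset K$. The convex function $|\operatorname{Im}z|$ also belongs to $\mathcal L(K)$. This proves the inequality "$\ge$".

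For the converse, fix $u\in\mathcal L(K)$ and $z=x+iy$. Let $S$ be the supremum of $V_{c,\varrho}(z)$ over the inscribed balls.

*Case 1: $S\le|y|$.* If $y=0$, then $x\notin K$, since an inscribed ball centred at $x$ would give $S>0$. Hence $u(z)\le0$.

If $y\ne0$, put $e=y/|y|$. We claim that the line $x+\mathbb Re$ misses $K$. Otherwise some inscribed ball has its centre $c$ on this line, and $z-c=te$ with $\operatorname{Im}t=|y|$. Since $t$ is not real, $|t^2-\varrho^2|+\varrho^2>|t|^2$. By (2.6) this gives $V_{c,\varrho}(z)>|y|$, a contradiction.

We may therefore apply (MP) to $u(x+te)-\operatorname{Im}t$ in the upper half-plane. At $t=i|y|$ it gives $u(z)\le|y|$.

*Case 2: $S>|y|$.* Take a maximizing sequence of balls. Their radii are at most $r$. By (2.7), no subsequence can have radii tending to $0$ or centres tending to infinity. So $S$ is attained at some $B(c,\varrho)\subset K$.

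Put $w=z-c$, and let $\tau_*=\sqrt{w^2-\varrho^2}$ with $\operatorname{Im}\tau_*=S>0$. Define
$$
(T_*,Z_*)=-\frac{(\varrho,w)}{\tau_*}.\tag{2.8}
$$
Then $Z_*^2-T_*^2=1$ and $\operatorname{Im}T_*>0$. When the ball varies with $z$ fixed,
$$
d\tau_*=-\frac{\varrho\,d\varrho+w\cdot dc}{\tau_*}.
$$
Thus the gradient of $\Phi=\operatorname{Im}\tau_*$ is $\operatorname{Im}(T_*,Z_*)$. By Lemma 2.2, condition (2.2) holds with contact directions $n_j$.

Take the curve of Lemma 2.1 and set
$$
X=c+\varrho\,\frac ZT,\qquad \tau=-\frac\varrho T .\tag{2.9}
$$
These maps are holomorphic in $\mathbb D$, with $X(0)=z$ and $\tau(0)=\tau_*$. By part 2 of the lemma, $|\operatorname{Im}X|\le\operatorname{Im}\tau$. Hence
$$
v=u\circ X-\operatorname{Im}\tau
$$
is subharmonic (or identically $-\infty$) and bounded above in $\mathbb D$.

Consider a point of the circle other than the finitely many zeros and poles of $T$. There $X$ and $\tau$ are real, and $X\notin K$ by part 3 and (2.5). Since $u$ is upper semicontinuous, $\limsup v\le0$ at this point. Now (MP) gives $v(0)\le0$, that is, $u(z)\le S$. ∎

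**Remark 2.1.** The proof gives $u\circ X\le\operatorname{Im}\tau=V_{c,\varrho}\circ X$ throughout $\mathbb D$. The same ball is therefore optimal along the whole curve, and $V_K\circ X$ is harmonic.

### 2.4. Chebyshev and Bernstein inequalities

**Theorem 2.2.** *Let $f\in\mathcal B_\sigma$ satisfy $|f|\le1$ on $\mathbb R^d\setminus K$. Then*
$$
|f(x)|\le\cosh\bigl(\sigma h_K(x)\bigr)\qquad(x\in K).
$$
*For each $x\in K$, equality is attained by $\cos\bigl(\sigma\sqrt{(z-c)^2-\varrho^2}\bigr)$, where $B(c,\varrho)$ is a maximizing ball in (1.3). In particular, the best uniform bound is $\cosh\sigma r$.*

*Proof.* Fix $x$, and multiply $f$ by a unimodular constant so that $f(x)\ge0$. Replacing $f(z)$ by $\frac12\bigl(f(z)+\overline{f(\bar z)}\bigr)$ preserves the hypotheses and the value at $x$. So we may assume that $f$ is real on $\mathbb R^d$.

By (2.1), the function $\sigma^{-1}g\circ f$ then belongs to $\mathcal L(K)$. Theorem 2.1 gives
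$$
g(f(z))\le\sigma V_K(z)\qquad(z\in\mathbb C^d).\tag{2.10}
$$
Take $z=x$ and use (2.1) again to obtain the inequality.

The stated cosine belongs to $\mathcal B_\sigma$ by (2.7), is bounded by $1$ at real points outside $B(c,\varrho)$, and has the required value at $x$. Finally, $\sup_Kh_K=r$. ∎

The complex points in (2.10) give a multivariate counterpart of the inequality of Videnskii (1960).

**Corollary 2.1.** *Let $f$ be as in Theorem 2.2 and real on $\mathbb R^d$. For real $x\notin\overline K$ and a unit vector $e$,*
$$
|\partial_ef(x)|\le\sigma D\sqrt{1-f(x)^2},
\qquad
D=\max\Bigl\{1,\ \sup_{B(c,\varrho)\subset K}\frac{|e\cdot(x-c)|}{\sqrt{|x-c|^2-\varrho^2}}\Bigr\}.
$$
*No smaller factor $D$ is valid for all $\sigma$.*

*Proof.* If $|f(x)|=1$, then $x$ is a local extremum and the gradient vanishes. Otherwise, as $\varepsilon\downarrow0$,
$$
g(f(x+i\varepsilon e))=\frac{\varepsilon\,|\partial_ef(x)|}{\sqrt{1-f(x)^2}}+O(\varepsilon^2).
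$$
Let $\delta=\operatorname{dist}(x,K)$. Every inscribed ball has $|x-c|^2-\varrho^2\ge\delta^2$. For $\varepsilon<\delta$, (2.7) therefore gives
$$
V_K(x+i\varepsilon e)\le\frac{\varepsilon D}{\sqrt{1-\varepsilon^2/\delta^2}} .
$$
Divide (2.10) by $\varepsilon$ and let $\varepsilon\to0$.

For sharpness, the function $\sin(\sigma e\cdot(z-x))$ requires a factor of at least $1$. The cosine attached to an inscribed ball requires the corresponding quotient in $D$, once $\sigma$ is chosen so that $|f(x)|<1$. ∎

### 2.5. Examples and comparison with lines

**The hull of the contact points.** Suppose that $B(0,r)\subset K$, and let $x\in K$ be a convex combination of contact points of this ball. Then
$$
h_K(x)=\sqrt{r^2-|x|^2}.
$$
To see this, take any inscribed ball $B(c,\varrho)$ and put $t=x\cdot c/r$. Then $|t|\le|c|$, and (2.5) gives $\varrho\le r-t$. Hence
$$
\varrho^2-|x-c|^2\le(r-t)^2-|x|^2+2rt-t^2=r^2-|x|^2 .
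$$

**The regular simplex.** If $x$ divides a chord of $K$ into pieces of lengths $a$ and $b$, then (1.1) on that line gives the bound $\cosh(\sigma\sqrt{ab})$.

Let $x$ be the centre of a regular simplex with facet normals $n_j$, and let $e$ be the direction of the chord. For the two facets met by the line,
$$
\frac ra+\frac rb=(n_j-n_l)\cdot e\le\sqrt{2+2/d}.
$$
Thus $\sqrt{ab}\ge r\sqrt{2d/(d+1)}$. For $d\ge2$, the bound from every line exceeds the true value $\cosh\sigma r$ by a factor that is exponential in $\sigma$.

For the equilateral triangle, take $\gamma_j=\frac13$, $\theta_j=2\pi j/3$ and $n_j=(\cos\theta_j,\sin\theta_j)$. On the circle, (2.9) becomes
$$
X=\frac{r(\cos\varphi,\sin\varphi)}{\cos3\varphi},\qquad\varphi=-\frac\theta2,
$$
which is the cubic (1.4).

## 3. Convex gaps on the sphere

The same curves apply after a stereographic projection adapted to the optimal cap. In this section $K$ is the intersection of $S^d$ with a nonempty open convex cone other than $\mathbb R^{d+1}$. Its angular inradius $r$ is at most $\pi/2$.

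### 3.1. The extremal function

Let $\mathbb S=\{z\in\mathbb C^{d+1}:z^2=1\}$. Every point of $\mathbb S$ has the form
$$
z=\cosh(s)\,e_1+i\sinh(s)\,e_2,\qquad s=s(z)=\operatorname{arsinh}|\operatorname{Im}z|,\tag{3.1}
$$
with real orthonormal vectors $e_1,e_2$. Let $\mathcal L_{\mathbb S}(K)$ be the class of psh functions $u$ on $\mathbb S$ such that $u-\log|z|$ is bounded above and $u\le0$ on $S^d\setminus K$.

To the cap $B(c,\alpha)$ we attach the affine function
$$
q_{c,\alpha}(z)=\frac{2(1+c\cdot z)}{1+\cos\alpha}-1 .
$$
It maps $S^d\setminus B(c,\alpha)$ onto $[-1,1]$.

**Theorem 3.1.** *For every $z\in\mathbb S$,*
$$
\sup\{u(z):u\in\mathcal L_{\mathbb S}(K)\}
=\max\Bigl\{s(z),\ \sup_{B(c,\alpha)\subset K}g\bigl(q_{c,\alpha}(z)\bigr)\Bigr\}.
$$
*The supremum over caps is attained when it exceeds $s(z)$.*

*Proof.* For every inscribed cap, $g\circ q_{c,\alpha}$ belongs to the class. So does $g(c\cdot z)$, for every $c\in S^d$. By (3.1), $c\cdot z$ lies in the filled ellipse $\{g\le s\}$, and $g(c\cdot z)=s$ if $c$ is in the span of $e_1,e_2$. This proves "$\ge$".

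Now fix $u$ in the class and $z\in\mathbb S$. Let $S$ be the supremum over caps.

*Case 1: $S\le s$.* If $s=0$, then $z$ is real and lies outside $K$, so $u(z)\le0$.

If $s>0$, the great circle spanned by $e_1,e_2$ misses $K$. Indeed, suppose that an inscribed cap had its centre $c$ on this circle. The number $g(q_{c,\alpha}(z))$ is the value at $c\cdot z$ of the Green function of the shorter interval $[-1,\cos\alpha]$. It would thus exceed $g(c\cdot z)=s$.

Applying (MP) to $u(e_1\cos t+e_2\sin t)-\operatorname{Im}t$ in the upper half-plane now gives $u(z)\le s$.

*Case 2: $S>s$.* Since $q_{c,0}(z)=c\cdot z$, the radii of a maximizing sequence stay away from $0$. So $S$ is attained at a cap $B(c,\alpha)\subset K$ with $0<\alpha\le\pi/2$. For this cap, $q=q_{c,\alpha}(z)$ is not in $[-1,1]$. In particular $c\cdot z\ne-1$.

Identify $c^\perp$ with $\mathbb R^d$, and put
$$
w=\frac{z-(c\cdot z)c}{1+c\cdot z},\qquad
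\varrho=\tan\frac\alpha2,\qquad
\kappa=\sqrt{1+\varrho^2},\qquad
\tau_*^2=w^2-\varrho^2 .
$$
Then $1+w^2=2/(1+c\cdot z)$, and consequently
$$
z=\frac{(1-w^2)c+2w}{1+w^2},\qquad q=\frac{\kappa^2-\tau_*^2}{\kappa^2+\tau_*^2}.
$$
So $\tau_*$ is not real, and we choose $\operatorname{Im}\tau_*>0$. We have $q=\frac12(J+J^{-1})$, where
$$
J=\frac{\kappa-i\tau_*}{\kappa+i\tau_*},\qquad |J|>1 .
$$
Hence $g(q)=\log|J|$.

When the cap varies with $z$ fixed, the definition of $q_{c,\alpha}$ gives
$$
dq=(q+1)(\varrho\,d\alpha+w\cdot dc).
$$
Moreover,
$$
q+1=\frac{2\kappa^2}{\kappa^2+\tau_*^2},\qquad
\frac{J-J^{-1}}2=\frac{-2i\kappa\tau_*}{\kappa^2+\tau_*^2}.
$$
Therefore
$$
d\,g(q)=\operatorname{Re}\frac{2\,dq}{J-J^{-1}}
=\kappa\operatorname{Im}\Bigl(-\frac{\varrho\,d\alpha+w\cdot dc}{\tau_*}\Bigr).
$$
Up to the factor $\kappa$, this is the Euclidean gradient. By Lemma 2.2, the pair (2.8) satisfies (2.2) with contact directions $n_j\in c^\perp$.

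Take the curve of Lemma 2.1 and define
$$
X=\varrho\frac ZT,\qquad\tau=-\frac\varrho T,\qquad
Y=\frac{(1-X^2)c+2X}{1+X^2},\qquad
G=\log\Bigl|\frac{\tau+i\kappa}{\tau-i\kappa}\Bigr| .
$$
Here $X^2=\varrho^2+\tau^2$, so $1+X^2=\kappa^2+\tau^2$. Remove from $\mathbb D$ the finitely many points where $\tau=i\kappa$; the origin is not among them. On the remaining domain, $Y$ is a holomorphic map into $\mathbb S$ and $G$ is harmonic. Also $Y(0)=z$ and $G(0)=S$.

We check the hypotheses of (MP) for $u\circ Y-G$. Part 2 of Lemma 2.1 gives
$$
|X|^2=\operatorname{Re}X^2+2|\operatorname{Im}X|^2\le\varrho^2+3|\tau|^2 .
$$
Since $|\tau+i\kappa|^2\ge\kappa^2+|\tau|^2$, the quantity
$$
|Y|e^{-G}=\frac{|(1-\varrho^2-\tau^2)c+2X|}{|\tau+i\kappa|^2}
$$
is bounded. Hence $u\circ Y-G$ is bounded above.

On the circle, away from the zeros and poles of $T$, the point $Y$ is real and $G=0$. By part 3, some $j$ satisfies $n_j\cdot X\ge\varrho$, and hence $|X|\ge\varrho$.

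A hyperplane supporting the cone at a contact point is tangent to the cap. Thus $K\subset\{x:\nu_j\cdot x<0\}$, where $\nu_j=n_j\cos\alpha-c\sin\alpha$. On the other hand,
$$
(1+|X|^2)\,\nu_j\cdot Y
=2(n_j\cdot X)\cos\alpha-(1-|X|^2)\sin\alpha
\ge2\varrho\cos\alpha-(1-\varrho^2)\sin\alpha=0 .
$$
So $Y\notin K$ at these boundary points, and (MP) gives $u(z)\le S$. ∎

### 3.2. Polynomials of a given degree

**Theorem 3.2.** *Let $P$ be a polynomial of degree at most $N\ge1$ with $|P|\le1$ on $S^d\setminus K$. Then*
$$
|P(x)|\le\mathsf T_N\Bigl(\max_{B(c,\alpha)\subset K}q_{c,\alpha}(x)\Bigr)\qquad(x\in K).
$$
*For each $x\in K$, equality is attained by $\mathsf T_N\circ q_{c,\alpha}$ with a maximizing cap. In particular, the best uniform bound is $\mathsf T_{2N}(\sec\frac r2)$.*

*Proof.* As in Theorem 2.2, we may assume that $P$ is real. Then $N^{-1}g\circ P\in\mathcal L_{\mathbb S}(K)$.

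For $x\in K$, all the values $q_{c,\alpha}(x)$ are at least $-1$, and some exceed $1$. For $q\ge1$ we have $\cosh(Ng(q))=\mathsf T_N(q)$. The inequality now follows from Theorem 3.1 and (2.1). The polynomial $\mathsf T_N\circ q_{c,\alpha}$ satisfies the hypotheses and gives equality.

The largest value of $q_{c,\alpha}(x)$ is $2\sec^2\frac r2-1$, attained at $x=c$ and $\alpha=r$. Finally, $\mathsf T_N(2t^2-1)=\mathsf T_{2N}(t)$. ∎

## 4. Convex apertures

We now place the convex set in the spectrum. The relevant curve is $Z$ itself, rather than $Z/T$.

### 4.1. An inequality for the radial maximum

Let $K\subset\mathbb R^d$ be nonempty, bounded, open and convex, with inradius $r$ and support function $H_K(y)=\sup_{x\in K}x\cdot y$. Let $\mathcal B(K)$ be the class of entire functions with
$$
|F(z)|\le C_Fe^{H_K(\operatorname{Im}z)} .
$$
It contains the Fourier transform $\int e^{-iz\cdot x}\,d\mu(x)$ of every complex measure $\mu$ on $\overline K$. Write
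$$
M_F(s)=\max\{|F(\xi)|:\ \xi\in\mathbb R^d,\ |\xi|=s\}.
$$

**Theorem 4.1.** *Let $F\in\mathcal B(K)$, let $\eta\in\mathbb R^d$ satisfy $|\eta|<W$, and put $h=\sqrt{W^2-|\eta|^2}$. Then*
$$
\log|F(\eta)|\le rh+\frac1\pi\int_{-\infty}^{\infty}\log M_F\bigl(\sqrt{W^2+t^2}\bigr)\,\frac{h\,dt}{h^2+t^2}.
$$

*Proof.* Translating $K$ multiplies $F$ by an exponential that is unimodular on $\mathbb R^d$. So we may assume that $B(0,r)\subset K$.

Lemma 2.2 with $\Phi=\varrho$ writes $(1,0)$ as a positive combination of vectors $(1,n_j)$, where the $n_j$ are contact directions. After multiplying the weights by $h/W$, condition (2.2) holds for
$$
(T_*,Z_*)=\frac{(ih,\eta)}W .
$$
Take the curve of Lemma 2.1. By (2.5), $H_K(n_j)=r$. Since $H_K$ is sublinear, (2.3) gives $H_K(\operatorname{Im}Z)\le r\operatorname{Im}T$ in $\mathbb D$. Therefore
$$
\Psi=F(WZ)\,e^{irWT}
$$
is a bounded holomorphic function on $\mathbb D$, with $|\Psi(0)|=|F(\eta)|e^{-rh}$.

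On the circle, away from the poles, $Z$ and $T$ are real and $|WZ|^2=W^2+(WT)^2$. Jensen's inequality gives
$$
\log|F(\eta)|-rh\le\frac1{2\pi}\int_0^{2\pi}\log M_F\Bigl(\sqrt{W^2+W^2T(e^{i\theta})^2}\Bigr)\,d\theta .
$$

It remains to identify the distribution of $WT(e^{i\theta})$. For $s>0$, the function $e^{isWT}$ is bounded and holomorphic in $\mathbb D$, so its mean over the circle is $e^{-sh}$. By conjugation, the characteristic function of $WT(e^{i\theta})$ is $e^{-|s|h}$. This is the Cauchy law with density $h/(\pi(h^2+t^2))$. ∎

### 4.2. Sidelobe attenuation and comparison with lines

**Corollary 4.1.** *With $\eta$ and $h$ as above,*
$$
\cosh rh\ \le\ \sup\bigl\{|F(\eta)|:\ F\in\mathcal B(K),\ |F(\xi)|\le1\text{ for real }|\xi|\ge W\bigr\}\ \le\ e^{rh}.
$$

*Proof.* The upper bound follows from Theorem 4.1. For the lower bound, take $B(c,r)\subset K$ and
$$
F(z)=e^{-ic\cdot z}\cos\bigl(r\sqrt{z^2-W^2}\bigr).
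$$
This belongs to $\mathcal B(K)$ by (2.7), and $|F(\eta)|=\cosh rh$. ∎

At $\eta=0$, restriction to a line gives the upper bound $\cosh(Ww/2)$, where $w$ is the minimal width of $K$. If $K$ is centrally symmetric, then $w=2r$, and the lower bound of the corollary is exact at $\eta=0$.

For a regular simplex centred at $0$, the projections of the vertices onto any unit vector have mean $0$ and mean square $dr^2$. Hence $w/2\ge r\sqrt d$. Corollary 4.1 thus lowers the exponent given by lines by a factor of at least $\sqrt d$, to its optimal value. For a general aperture we have not determined where the supremum lies between $\cosh rh$ and $e^{rh}$.
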